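\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\calA}{\mathcal A}
\newcommand{\calR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dhat}{\widehat d}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\title{A Short Proof of the Improved Bounds for Directed SSSP\\ in Sparse and Intermediate-Density Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Grishin and Zabokritskiy showed that single-source shortest paths (SSSP) in a directed graph with $n$ vertices, $m=O(n)$ arcs and nonnegative real weights can be computed deterministically in $O(n\sqrt{\log n}(\log\log n)^{1/4})$ time. They gave a companion bound for $3\leq m/n=O(\log\log n)$. We prove both bounds, in the same model, by a much shorter argument. One recursion turns a search that can handle few vertices into a search that can handle any number. We apply it twice, starting from precomputed decision trees for Dijkstra's algorithm. The proof needs no tie-breaking order on paths, no capped labels, no replay of interrupted searches and no fallback.
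\end{abstract}

\section{Introduction}
Consider a directed graph with $n$ vertices, $m$ arcs, nonnegative real weights and a source $s$. Dijkstra's algorithm with Fibonacci heaps finds all distances from $s$ in $O(m+n\log n)$ time~\cite{Dijkstra,FT}. Duan, Mao, Mao, Shu and Yin~\cite{DMMSY} were the first to beat this on sparse directed graphs, and Duan, Mao, Shu and Yin~\cite{DMSY} reached
\[
 O\!\left(n+m\sqrt{\log n}+\sqrt{mn\log n\log\log n}\right).
\]
For $m=\Theta(n)$, Grishin and Zabokritskiy~\cite{GZ} reduced the exponent of $\log\log n$ from $1/2$ to $1/4$. Cai~\cite{Cai} independently obtained $1/4+o(1)$. Our purpose is to give a short proof of the main theorem of~\cite{GZ}.

We keep their model. Real numbers can be added and compared at unit cost. Integers occupy words of $O(\log(n+m+2))$ bits, on which comparison, addition, subtraction, copying, shifts, bit access and memory access take one step. All other integer arithmetic is built from these operations and paid for. Logarithms are binary.

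Several ideas below come from earlier work. The bounded recursion is due to Duan et al.~\cite{DMMSY}. Growing a forest by local searches, grouping the frontier along it, and charging the splitting of groups to its arcs are from~\cite{DMSY}, with an antecedent for bottleneck paths in~\cite{DLWX}. The plan of running the recursion inside itself, with a precomputed search at the bottom and bit masks for outgoing arcs, is that of~\cite{GZ}. They attribute the nesting to a public draft called B1, and their colouring argument to another called C-HD; we know both drafts only through their account. Related nestings appear in~\cite{Cai} and, for undirected graphs, in~\cite{KR}. Tabulating small instances and storing them as decision trees are standard techniques~\cite{ADKF,PR}. What is new is the form of the recursion, its analysis, and the search at the bottom. Apart from the correctness of Dijkstra's algorithm, the only result we import is a general-purpose heap bound of Sandlund and Zhang~\cite{SZ}, stated as Lemma~\ref{lem:heap}.

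Put $d\coloneqq m/n$ and, for large $n$,
\[
 \lambda_0\coloneqq\log\log n,\qquad h(d,z)\coloneqq\sqrt{dz}+d\log(2+d)+d+1.
\]
\begin{theorem}[{\cite[Theorem 1.1]{GZ}}]\label{thm:main}
One deterministic algorithm, independent of the constant $C>0$ below, solves SSSP exactly on every input and runs in time
\begin{enumerate}
\item $O\bigl(n\sqrt{\log n}(\log\log n)^{1/4}\bigr)$, uniformly for $m\leq Cn$;
\item $O\bigl(n+m+n\sqrt{d\log n\,h(d,\lambda_0)}\bigr)$, uniformly for $3\leq d\leq C\lambda_0$.
\end{enumerate}
The implied constants and thresholds may depend on $C$. The output consists of all distances and a shortest-path tree on the reachable vertices, formed by arcs of the input. Zero weights, loops, parallel arcs and unreachable vertices are allowed. The storage obeys the same bounds as the time.
\end{theorem}

Both parts follow from one estimate, which holds at every density.
\begin{proposition}\label{prop:uniform}
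Let $\Lambda\coloneqq\lceil\log(n+m+2)\rceil$ and $\lambda\coloneqq\lceil\log\Lambda\rceil$. On every input, Algorithm~\ref{alg:driver} is correct and uses time and storage
\begin{equation}\label{eq:uniform}
 O\bigl((n+m)\sqrt{r\Lambda}\bigr),\qquad\text{where }\ 
 r=\Theta\!\left(\sqrt{\lambda/(1+d)}+\log(2+\lambda)\right).
\end{equation}
\end{proposition}

Section~\ref{sec:overview} outlines the algorithm, and Section~\ref{sec:local} specifies local searches. Section~\ref{sec:recursion} gives the recursion and proves it correct; Section~\ref{sec:cost} bounds its cost. Section~\ref{sec:trees} builds the decision trees, and Section~\ref{sec:driver} assembles the running times. Sections~\ref{sec:comparison} and~\ref{sec:conclusion} compare the argument with earlier ones and record what it leaves open.

\section{The shortest-path algorithm}\label{sec:overview}
The building block is a \emph{local search}. It reports, one at a time, the vertices whose distance from a root is below a given bound, and its caller may stop it after any report. Its \emph{capacity} is the number of reports it can handle, and its \emph{rate} is its time per report. A search whose capacity exceeds the number of vertices solves SSSP.

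On a graph of degree at most $D$, we convert a search of capacity $k$ and rate $g$ into a search of any capacity $K$ and rate
\[
 Dgk+(\log K)/k.
\]
The conversion is a recursion. A call receives some entries of Dijkstra's frontier and runs the small search from each. If that search runs out of vertices, its entry needs no more attention during the call. Every other entry lies in a tree with at least $k$ vertices, and these entries pass through a heap in groups of $k$. Grouping divides the sorting cost $\log K$ by $k$. The term $Dgk$ pays, once per arc, for one exhausted search and a constant number of heap operations.

For $m=O(n)$ we use three searches, with the following orders of magnitude.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Search & Capacity & Rate\\
\midrule
Decision trees & $\sqrt{\log\log n}$ & $1$\\
After one conversion & $\sqrt{\log n}/(\log\log n)^{1/4}$ & $\sqrt{\log\log n}$\\
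After two conversions & $n$ & $\sqrt{\log n}(\log\log n)^{1/4}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Parameters and output}
Let $r$ be the least integer with $r\geq2$, $2^r\geq\lambda$ and $(1+d)r^2\geq\lambda$; it has the order stated in \eqref{eq:uniform}. Set
\begin{equation}\label{eq:parameters}
 D\coloneqq1+\lceil\lambda/r^2\rceil,\qquad
 P\coloneqq r+\left\lceil\sqrt{\Lambda/(D^2r)}\right\rceil.
\end{equation}
Algorithm~\ref{alg:driver} uses these values on all inputs.

\begin{algorithm}[ht]
\caption{Single-source shortest paths}\label{alg:driver}
\begin{algorithmic}[1]
\State Build the routing graph $G$, with $N$ vertices and degrees at most $D$ \Comment{Section~\ref{subsec:routing}}
\State Prepare a search $\calA_0$ of capacity $r$ \Comment{Lemma~\ref{lem:trees}}
\State Convert $\calA_0$ into a search $\calA_1$ of capacity $P$ \Comment{Theorem~\ref{thm:convert}}
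\State Convert $\calA_1$ into a search $\calA_2$ of capacity $N+1$ \Comment{Theorem~\ref{thm:convert}}
\State Run $\calA_2$ on $G$ from a port of $s$, with offset $0$ and bound $\infty$, until it finishes
\State \Return the distances at the ports and a tree of tight input arcs \Comment{Section~\ref{subsec:routing}}
\end{algorithmic}
\end{algorithm}

\section{Arc masks and local searches}\label{sec:local}
In Sections~\ref{sec:local}--\ref{sec:trees}, fix a graph $G$ with $N$ vertices, nonnegative weights $w$, and in-degrees and out-degrees at most $D$, where $D\geq2$. Number the arcs leaving each vertex. We maintain a spanning subgraph of $G$, the \emph{current graph}, by storing at each vertex a $D$-bit \emph{mask} of its outgoing arcs that are present. Each arc knows its tail and its number, so it can be deleted or restored in constant time.

\subsection{Reports and stopping}
A \emph{local search} receives a root $x$, a real offset $z_0$ and a bound $B_0\geq z_0$, possibly infinite. Let $H$ be the current graph when it starts, and put
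\[
 \delta(v)\coloneqq z_0+\dist_H(x,v).
\]
Its \emph{ball} consists of $x$ and all $v$ with $\delta(v)<B_0$. The search must behave as follows.
\begin{enumerate}[label=(S\arabic*)]
\item It \emph{reports} distinct vertices of the ball, beginning with $x$. Each later vertex comes with an arc of $H$ that enters it from a vertex reported earlier. These arcs form the \emph{tree} of the search.
\item The caller may \emph{stop} it after any report. If it is never stopped, it \emph{finishes}: it has then reported the whole ball, and it returns $\delta$ on the ball.
\item When it ends, in either way, the current graph is $H$ again.
\end{enumerate}
Reports need not come in order of distance. The caller does not change the current graph during the search. The search has \emph{capacity} $K$ and \emph{rate} $g$ if it obeys these rules whenever the caller stops it on its $K$th report at the latest, and every such run with $q$ reports takes $O(gq)$ time.

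\begin{theorem}\label{thm:convert}
Let $g\geq1$, $k\geq\max\{2,\log D\}$ and $K\geq2$ be integers. From a local search $\calA$ of capacity $k$ and rate $g$ one obtains a local search of capacity $K$ and rate $Dgk+(\log K)/k$. The new search needs a constant number of vertex-indexed arrays, initialized once.
\end{theorem}
The proof occupies Sections~\ref{sec:recursion} and~\ref{sec:cost}. We use the theorem only twice, so its implied constants remain absolute.

\subsection{Batch extraction}
\begin{lemma}[{Sandlund and Zhang~\cite[Section 4]{SZ}}]\label{lem:heap}
Fibonacci heaps support creation, insertion and melding in $O(1)$ amortized time. They also support extraction of the $M$ smallest of $M'\geq M$ stored elements, in no particular order, in $O(M\log(2M'/M))$ amortized time.
\end{lemma}
The operations are deterministic and use only key comparisons, pointers and counters. Equal keys may be ordered arbitrarily, for instance by time of insertion.

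\section{The bounded recursion}\label{sec:recursion}
We now construct the search of Theorem~\ref{thm:convert}. Its input is $(x,z_0,B_0)$, and $H$ and $\delta$ refer to this input throughout. Put
\[
 t\coloneqq gk,\qquad L\coloneqq\lceil(\log K)/t\rceil\geq1.
\]

\subsection{Items and groups}
Each vertex has a label $\dhat(v)$, initially $z_0$ at $x$ and infinite elsewhere. To \emph{lower} a label to $z$ is to replace it by its minimum with $z$. A vertex is \emph{unsettled} until the algorithm settles it. At that moment its incoming arcs are deleted, so the current graph is always $H$ without the arcs that enter settled vertices.

An \emph{item} is a pair $(y,z)$ of a vertex and a real \emph{key}. It records that $\delta(y)\leq z$, and it never changes. A \emph{group} is a list of at most $k$ items, and its key is the least of their keys. Every call keeps a heap of groups. It may also set items aside, which we call \emph{parking} them.

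\subsection{The recursive procedure}
The new search reports $x$ and makes the root call $\calR(L,\{(x,z_0)\},B_0)$ of Algorithm~\ref{alg:recursion}. It reports any other vertex the first time that $\calA$ reports it in line~\ref{l:search} or it occurs as $y$ in line~\ref{l:new}, together with the arc just used. When the root call ends, it returns the labels of the reported vertices. If it is stopped earlier, it stops any run of $\calA$ in progress. In both cases it then uses a log of its writes to restore the masks and its own arrays. This gives (S3) and changes the time by only a constant factor.

\begin{algorithm}[t]
\caption{Bounded recursion $\calR(j,S,B)$}\label{alg:recursion}
\begin{algorithmic}[1]
\Require A level $j$, a bound $B$, and a set $S$ of items with keys at most $B$.
\State \label{l:clean}Discard the items of $S$ at settled vertices; at any other vertex keep just one of least key
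\State $F\gets$ the empty forest
\ForAll{$(y,z)\in S$}
  \State \label{l:search}Run $\calA(y,z,B)$, stopping it on its $k$th report or on a report of a vertex of $F$
  \If{it was stopped}
    \State Add its tree to $F$
  \Else
    \State \label{l:park}Park $(y,z)$ and lower the labels to the values returned
  \EndIf
\EndFor
\State \label{l:group}List the unparked items along a preorder of $F$, cut the list into groups of $k$ (the last may be smaller), and put these groups in a new heap $Q$
\While{$Q\neq\varnothing$ and fewer than $t^22^{jt}$ vertices have been settled since this call began}
  \State \label{l:extract}Extract $\min\{|Q|,2^{(j-1)t}\}$ groups of least keys; let $b$ be the largest of their keys
  \State \label{l:move}Move their items of key at most $b$ to a new set $S'$; reinsert the nonempty groups
  \State $\calR(j-1,S',b)$
\EndWhile
\If{$Q\neq\varnothing$} \Comment{the call is \emph{partial}}
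  \State \label{l:meld}Insert each parked item into $Q$ as a one-item group; meld $Q$ into the parent's heap
\Else \Comment{the call is \emph{full}}
  \ForAll{unsettled $v$ reported in line~\ref{l:search} of this call}
    \State \label{l:settle}Mark $v$ settled and delete the arcs entering $v$
    \ForAll{arcs $(v,y)$ of the current graph}
      \State $z\gets\dhat(v)+w(v,y)$
      \If{some proper ancestor of this call has a bound greater than $z$}
        \State \label{l:new}Lower $\dhat(y)$ to $z$; insert $\{(y,z)\}$ into the heap of the nearest such ancestor
      \EndIf
    \EndFor
  \EndFor
  \State \label{l:drop}Discard the parked items
\EndIf
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{The forest.} A stopped tree either meets $F$ in exactly one vertex, or avoids $F$ and has $k$ vertices. Ignoring directions, $F$ is therefore a forest whose components have at least $k$ vertices each. It contains the vertex of every unparked item. The preorder in line~\ref{l:group} runs through the components in turn, each rooted arbitrarily. Lines~\ref{l:clean}--\ref{l:group} contain no recursive call, so all calls can share the scratch arrays for these lines and clear the entries they touch.

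\medskip\noindent\textbf{The levels.} A level-$1$ call extracts a single group, so every item it passes down has key exactly $b$. In its child, each search therefore reports only its root and finishes. The child's heap is empty, and the recursion ends at level $0$. A level-$j$ call receives at most $k2^{jt}$ items. Finally, only reported vertices are settled, and $t^22^{Lt}>K$, so the root call is never partial.

\subsection{Correctness}
Write $B_X$ for the bound of a call $X$. The first lemma orders the heaps.

\begin{lemma}\label{lem:order}
All items held by a call $X$ have keys at most $B_X$, and bounds do not increase from parent to child. Until $X$ leaves its while loop, all items in the heaps of its proper ancestors have keys at least $B_X$.
\end{lemma}
\begin{proof}
Use induction on time. The value $b$ in line~\ref{l:extract} is a key held by the calling parent, so it is at most the parent's bound. The child receives keys at most $b$ and leaves keys at least $b$ in the parent's heap. Higher heaps hold keys at least the parent's bound. Thus the assertions hold when a call $X$ begins.

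While $X$ is in its loop, a meld affects only the heap of $X$ or of a descendant, and it moves keys to a call whose bound is no smaller. A new item goes to the nearest ancestor whose bound exceeds its key. It therefore passes above $X$ only if its key is at least $B_X$.
\end{proof}

\begin{lemma}\label{lem:exact}
When a call $X$ leaves its while loop with an empty heap, $\dhat(v)=\delta(v)$ holds for every $v$ with $\delta(v)<B_X$ and for every $v$ reported in line~\ref{l:search} of $X$.
\end{lemma}
\begin{proof}
Every label and key is $z_0$ plus the length of a walk from $x$ in $H$, or is infinite. Hence $\delta(y)\leq\dhat(y)$ always, and $\dhat(y)\leq z$ for every item $(y,z)$. By induction on time, the lemma holds for all earlier full calls, so each vertex settled so far had its exact label when it was settled. Dijkstra's frontier invariant follows:
\begin{quote}
$(*)$\quad Let $y$ be unsettled. If $y=x$, there is an item at $y$ with key at most $z_0$. If an arc $(u,y)$ of $H$ has a settled tail and $\delta(u)+w(u,y)<B_0$, there is an item at $y$ with key at most $\delta(u)+w(u,y)$.
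\end{quote}
Indeed, such an item was created at the start or in line~\ref{l:new}. An item is discarded only when its vertex is settled, or in favour of an item at the same vertex with no larger key.

Let $v$ be unsettled with $\delta(v)<B_X$. Take a shortest path from $x$ to $v$ in $H$, and let $y$ begin its longest suffix of unsettled vertices. By $(*)$ there is an item $(y,z)$ with $z\leq\delta(y)<B_X$. The heap of $X$ is empty, so by Lemma~\ref{lem:order} this item is in no heap. It is therefore parked by $X$ or an ancestor of $X$, whose bound is at least $B_X$. When that call ran $\calA$ from $(y,z)$, the whole suffix was unsettled and so lay in the current graph. The search finished, and line~\ref{l:park} lowered $\dhat(v)$ to $\delta(v)$.

It remains to treat a vertex $v$ reported in line~\ref{l:search} with $\delta(v)\geq B_X$. By (S1) for $\calA$, it is the root of a search, say from the item $(v,z)$. Then $B_X\leq\delta(v)\leq\dhat(v)\leq z\leq B_X$.
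\end{proof}

Every reported vertex other than $x$ has $\delta(v)<B_0$ and comes with an arc of $H$ from a reported vertex, which is (S1). Only reported vertices receive finite labels. Lemma~\ref{lem:exact}, applied to the root call, therefore gives (S2) once we know that the run ends. The next section proves this together with the time bound.

\section{The cost of a stopped or finished search}\label{sec:cost}
Consider a run up to a \emph{cut}, which is either its end or the moment after some execution of line~\ref{l:clean}. Let $q\leq K$ be the number of reports made so far. The following convention is used only in the count.
\begin{quote}
Every call still in progress at the cut is declared full. Every reported but unsettled vertex is declared settled at the cut, inside all these calls.
\end{quote}
For a call $X$, let $S_X$ be its item set after line~\ref{l:clean}, let $F_X$ be its forest, with $|F_X|$ vertices, and let $U_X$ be the set of vertices settled while $X$ is in progress. A child's set $U_Y$ is contained in its parent's. Two calls have disjoint sets unless one is an ancestor of the other, so the sets at one level have total size at most $q$.

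If $X$ is full, then $U_X$ contains the vertices of $S_X$ and of $F_X$. They were unsettled when $X$ began, and they are settled by line~\ref{l:settle} or by the convention at the latest. If $X$ is partial and has level $j$, then $|U_X|\geq t^22^{jt}\geq t|S_X|$. Consequently
\begin{equation}\label{eq:sums}
 \varphi\coloneqq\sum_{X\text{ full}}|F_X|\leq(L+1)q,\qquad
 \sigma\coloneqq\sum_{X\text{ partial}}|S_X|\leq(L+1)q/t.
\end{equation}
Each settled vertex creates at most $D$ items, so at most $Dq+1$ items are ever created.

\begin{lemma}\label{lem:reports}
The runs of $\calA$ make $O(k\sigma+kDq+\varphi)$ reports in total.
\end{lemma}
\begin{proof}
One run makes at most $k$ reports, so partial calls account for at most $k\sigma$. An item parked by a full call is never used again, so the finished runs of full calls make at most $k(Dq+1)$ reports. In a full call $X$, each stopped run reports at most one vertex that is already in the forest, and these runs have distinct roots in $F_X$. They make at most $2|F_X|$ reports. A run in progress at the cut adds at most $k$.
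\end{proof}

\begin{lemma}\label{lem:extractions}
Line~\ref{l:extract} extracts $O(\sigma+Dq+\varphi/k)$ groups in total, counted with repetition.
\end{lemma}
\begin{proof}
A group keeps its identity as it loses items. Suppose a call $X$ extracts a group $\Gamma$ and then makes the call $Y$. Let $e$ be an item of least key in $\Gamma$; it is passed to $Y$. Four kinds of extraction are counted directly.
\begin{enumerate}[label=(\alph*)]
\item $Y$ discards $e$ in line~\ref{l:clean}. This happens at most once per item.
\item $Y$ is partial and $e\in S_Y$. This happens at most $\sigma$ times.
\item $\Gamma$ was created in line~\ref{l:new}. This happens at most once per item.
\item $\Gamma$ was created by a partial call $Z$, in line~\ref{l:group} or~\ref{l:meld}. Those groups partition $S_Z$, and each extraction removes an item, so this happens at most $\sigma$ times.
\end{enumerate}
In every remaining extraction, $\Gamma$ was created in line~\ref{l:group} of a full call. That call is $X$, since only partial calls hand groups to their parents. Moreover $Y$ is full and $e\in S_Y$, so the vertex of $e$ lies in $U_Y$.

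Fix a full call $X$. Colour each vertex of $U_X$ by the child $Y$ whose set $U_Y$ contains it, and use one extra colour if there is no such child. Different extractions of $\Gamma$ are followed by different children. The number of its remaining extractions is therefore at most the number of colours among its original vertices.

Let $\beta_X$ count the arcs of $F_X$ whose ends have different colours. A depth-first walk around a component crosses each of its arcs twice, and there are at most $|F_X|/k$ components. The list of line~\ref{l:group} is a subsequence of these walks, so its colour changes at most $2\beta_X+|F_X|/k$ times. It is cut into at most $2|F_X|/k$ groups. Thus $X$ makes at most $2\beta_X+3|F_X|/k$ remaining extractions.

If $\beta_X$ counts an arc, then $X$ is the deepest call for which $U_X$ contains both its ends. Hence no arc is counted twice. Every counted arc has a reported tail, so $\sum_X\beta_X\leq Dq$.
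\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
Every iteration of a while loop extracts a group, and the bound of Lemma~\ref{lem:extractions} holds at every cut. So there are finitely many calls and the run ends. Take the cut at its end. There are three kinds of work.

\emph{Searches.} Each report of $\calA$ costs $O(g)$. This also pays for building and traversing the forests, forming groups, handling parked items and listing the vertices to be settled.

\emph{Extractions.} Each item in the heap of a level-$j$ call was received by that call or created during it. By the loop condition, line~\ref{l:extract} sees at most $(k+Dt^2)2^{jt}$ groups. Since $\log D\leq k\leq t$, this is $2^{O(t)}$ times $2^{(j-1)t}$. Lemma~\ref{lem:heap} thus charges $O(t)$ per extracted group, also when the whole heap is extracted. The same $O(t)$ pays for scanning and reinserting the group, for line~\ref{l:clean} of the child, and for the child's constant overhead, including its meld.

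\emph{Settling.} The bounds on the call stack are monotone, so binary search finds the ancestor for line~\ref{l:new}. A settled vertex therefore costs $O(D\log(L+2))$, and
\[
 D\log(L+2)=D\log D+D\log\frac{L+2}{D}\leq Dt+L+2.
\]

Adding the three costs, with $t=gk$ and \eqref{eq:sums}, gives
\[
 O\bigl(t\sigma+tDq+g\varphi+Lq\bigr)=O\bigl(q\,[Dt+g(L+1)]\bigr)
 =O\!\left(q\left[Dgk+\frac{\log K}{k}\right]\right).\qedhere
\]
\end{proof}

\section{Prepared decision trees}\label{sec:trees}
The first few steps of Dijkstra's algorithm see only a few masks, so we can compute them in advance for all values of those masks.

\begin{lemma}\label{lem:trees}
For every integer $r\geq2$, preprocessing $G$ in time $O(N2^{Dr}Dr^2)$ gives a local search of capacity $r$ and rate $1$.
\end{lemma}
\begin{proof}
In a current graph $H$, run Dijkstra's algorithm from $x$ in the following form. Start with $v_1=x$ and $\ell_1=0$. Given $v_1,\dots,v_i$, consider the arcs $(v_a,v)$ of $H$ with $a\leq i$ and $v\notin\{v_1,\dots,v_i\}$. Choose one that minimizes $\ell_a+w(v_a,v)$, taking the first in a fixed order on ties. Its head is $v_{i+1}$, and the minimum is $\ell_{i+1}$. Then $\ell_i=\dist_H(x,v_i)$, these values are nondecreasing, and the process halts only after listing all reachable vertices.

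The step that finds $v_{i+1}$ depends on $H$ only through the masks of $v_1,\dots,v_i$. For each $x$, build a tree of depth at most $r-1$ whose branches are indexed by the $2^D$ possible masks, ignoring bits that correspond to no arc. Its root stores $v_1$. The node reached by a sequence of $i$ masks stores $v_{i+1}$, $\ell_{i+1}$ and the chosen arc, or is an \emph{empty} leaf if there is no arc to choose. The tree has fewer than $2^{Dr}$ nodes, and each is computed from its ancestors in $O(Dr^2)$ time.

To search with offset $z_0$ and bound $B_0$, start at the root and report $x$. After reporting $v_i$, unless stopped, move to the child indexed by the current mask of $v_i$. If that child is empty or $z_0+\ell_{i+1}\geq B_0$, finish and return $z_0+\ell_a$ for each $v_a$ with $a\leq i$. Otherwise report $v_{i+1}$ with its arc. Each step takes constant time, and no mask is changed.
\end{proof}

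\section{The driver: sparse and intermediate-density bounds}\label{sec:driver}

\subsection{The routing graph and the output tree}\label{subsec:routing}
We use the standard degree reduction, as in~\cite[Section 2.1]{DMSY}. Replace an input vertex with $i$ arc ends by $\max\{1,\lceil i/(D-1)\rceil\}$ \emph{ports} joined in a directed cycle of weight zero. Give each port at most $D-1$ of those arc ends. The resulting \emph{routing graph} $G$ has in-degrees and out-degrees at most $D$, and each port is as far from a port of $s$ as its vertex is from $s$. The construction takes $O(n+m)$ time. Since $N\leq n+2m/(D-1)$ and, by \eqref{eq:parameters}, $D\leq d+3$,
\begin{equation}\label{eq:size}
 ND\leq nD+4m\leq3n+5m.
\end{equation}

Once the distances are known, call an input arc $(u,v)$ \emph{tight} if $\dist(s,u)$ is finite and $\dist(s,u)+w(u,v)=\dist(s,v)$. Every shortest path consists of tight arcs, and every tight path from $s$ is shortest. A breadth-first search from $s$ along tight arcs therefore gives a shortest-path tree in $O(n+m)$ time, even if there are cycles of weight zero. Vertices whose ports are never reported are unreachable.

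\subsection{Cost of the three searches}
\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
The choice of $r$ and \eqref{eq:parameters} give
\[
 2\leq D\leq2+\lambda/4\leq2^r,\qquad \lambda\leq Dr^2,\qquad
 Dr\leq2r+\lambda/r=O\!\left(\frac{\lambda}{\log(2+\lambda)}\right).
\]
The first of these shows that both $k=r$ and $k=P\geq r$ are allowed in Theorem~\ref{thm:convert}. The last shows that $2^{Dr}Dr^2$ and $D^2r^2$ are $\Lambda^{o(1)}$, and hence $O(\sqrt\Lambda)$ with an absolute constant.

\emph{Time.} Lemma~\ref{lem:trees} prepares $\calA_0$ in $O(N\sqrt\Lambda)$ time. Apply Theorem~\ref{thm:convert} with $(g,k,K)=(1,r,P)$. Since $\log P=O(\lambda)$, the search $\calA_1$ has rate
\[
 Dr+(\log P)/r=O(Dr).
\]
Apply it again with $(g,k,K)=(Dr,P,N+1)$. The search $\calA_2$ has rate
\[
 D^2rP+\frac{\log(N+1)}{P}=O\bigl(D^2r^2+D\sqrt{r\Lambda}\bigr)=O\bigl(D\sqrt{r\Lambda}\bigr).
\]
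It makes at most $N$ reports, so it may be left to finish. By \eqref{eq:size} it finds all distances in $O((n+m)\sqrt{r\Lambda})$ time.

\emph{Words and storage.} The parameters and the thresholds $2^{jt}$ and $t^22^{jt}$ are computed once, by shifts and additions, in $\Lambda^{O(1)}=O(n+m)$ steps. No other products, quotients or roots occur. In both conversions $t=O(\Lambda)$ and $2^{Lt}\leq2^tK$, so the thresholds have $O(\Lambda)$ bits, as do the masks. Cells are allocated consecutively, a constant number per step. This bounds the storage by the time, and all addresses and counters by a polynomial in $n+m$.
\end{proof}

\subsection{The two density ranges}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both ranges, $\Lambda=\Theta(\log n)$ and $\lambda=\Theta(\lambda_0)$ for large $n$. If $m\leq Cn$, then $r=O(\sqrt{\lambda_0})$, and \eqref{eq:uniform} gives the first bound.

Now let $3\leq d\leq C\lambda_0$. If $d\leq\sqrt{\lambda_0}$, then $\log\lambda_0=O(\sqrt{\lambda_0/d})$; otherwise $\log\lambda_0\leq2\log d$. In either case
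\[
 r=O\bigl(\sqrt{\lambda_0/d}+\log(2+d)\bigr)=O\bigl(h(d,\lambda_0)/d\bigr).
\]
As $n+m\leq2dn$, the bound \eqref{eq:uniform} is $O(n\sqrt{d\log n\,h(d,\lambda_0)})$. The remaining assertions are contained in Proposition~\ref{prop:uniform} and Section~\ref{subsec:routing}.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comparison}
For $3\leq d\leq C\lambda_0$, the bound \eqref{eq:uniform} has the same order as that of~\cite{GZ}. In particular, $d=\Theta(\lambda_0^\alpha)$ with fixed $0\leq\alpha<1$ gives their exponent $(3\alpha+1)/4$ of $\log\log n$. The gain is in the proof, and it has four sources.

First, the calls in~\cite{DMSY,GZ} must return an exact distance prefix of a target set. This calls for a total order on paths and, once searches are nested, for caps on labels. Our calls promise no such prefix. A vertex is settled when some full call that has seen it ends, possibly long after its label became exact. Correctness then rests on the frontier invariant $(*)$, and ties need no attention.

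Second, items never change, and a full call uses up the items it parks. This makes the count of exhausted searches immediate, and it lets one ordinary meldable heap replace the two block worklists of~\cite{GZ}.

Third, both~\cite{GZ} and~\cite{Cai} bound an interrupted search by matching it with a completed run on a smaller graph. Our count uses only the times at which vertices are settled, so the convention of Section~\ref{sec:cost} handles an interruption directly. The recursion then meets the very specification that it requires of its subroutine, and one theorem serves for both the inner and the outer search.

Fourth, the innermost search follows pointers in a decision tree. It replaces the ranked walks, endpoint masks and mask arithmetic of the packed engine in~\cite{GZ}.

\section{Conclusion}\label{sec:conclusion}
The bounds of Grishin and Zabokritskiy follow from two applications of one conversion to a table of short Dijkstra runs. The algorithm is the same for all sizes and densities.

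The factor $(\log\log n)^{1/4}$ is the square root of the rate of the middle search. By Theorem~\ref{thm:convert}, a local search of capacity about $\sqrt{\log n}$ and constant rate on bounded-degree graphs, prepared in $O(n\sqrt{\log n})$ time, would solve sparse directed SSSP in $O(n\sqrt{\log n})$ time. We do not know whether such a search exists.

\end{document}
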